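\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\JJ}{\mathbf J}
\newcommand{\KK}{\mathbf K}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cw}{\curlywedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Real analytic structures on generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every generalized complex manifold, compact or not, and with arbitrary changes of type, is isomorphic to a real analytic one. This analytic model is unique: every smooth isomorphism between two analytic models can be approximated by analytic isomorphisms. Analytic models also exist for all finite families of anti-commuting generalized complex structures. When the family has at least two members, as on a generalized hypercomplex manifold, the analytic structure is canonical.
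\end{abstract}

\maketitle

\section*{Introduction}

Complex manifolds and symplectic manifolds can always be described by real analytic data. We show in this article that the same is true of all generalized complex manifolds. We first review these structures, their local models, and what is known about analyticity. We then state our aims and describe the sections.

\subsection{On generalized complex structures, local models, analytic models and elliptic gauges}

\

\medskip
\noindent{\bf Generalized complex structures.}
A generalized complex structure on a manifold $M$ is a skew-symmetric endomorphism of the Courant algebroid $TM\oplus T^*M$, of square $-\id$, whose Nijenhuis torsion vanishes \cite{Hi,Gu}. Isomorphisms are made of a diffeomorphism and a $2$-form, called a $B$-field. Each such structure determines a real Poisson bivector, which is zero for a complex structure and invertible for a symplectic one. In general its rank varies from point to point, and one speaks of a change of type. Anti-commuting pairs occur in generalized hypercomplex geometry \cite{St}.

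\medskip
\noindent{\bf Local models.}
After the work of Gualtieri \cite{Gu} and of Abouzaid and Boyarchenko \cite{AB}, Bailey \cite{Ba} proved that a generalized complex manifold is locally isomorphic to the product of a symplectic manifold and a holomorphic Poisson manifold. Bailey and Gualtieri \cite{BG1} proved that the holomorphic factor is locally unique up to isomorphism, and deduced that the locus where the structure is of complex type is a complex analytic space. The local models are real analytic, but they do not provide an analytic atlas. Indeed, the Hamiltonian flow of any smooth function acts by symmetries, so the transition maps and their $B$-fields are in general only smooth.

\medskip
\noindent{\bf Analytic models.}
This leaves a global problem: is every generalized complex manifold isomorphic to a real analytic one, and in how many ways? For complex structures, the Newlander--Nirenberg theorem \cite{NN} provides the analytic atlas, because transition maps are holomorphic. For symplectic structures, existence and uniqueness are due to Kutzschebauch and Loose \cite{KL}. There one can approximate a closed form within its cohomology class and apply Moser's argument. When the type changes, the transition maps are not rigid and the integrability condition is not linear, so neither argument applies. As far as we know, the general problem has remained open.

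\medskip
\noindent{\bf Elliptic gauges.}
Solutions of analytic elliptic systems are analytic \cite{Mo}, and a geometric equation often becomes elliptic once a gauge is fixed. This is how DeTurck and Kazdan \cite{DK} proved that Einstein metrics are analytic. Gualtieri \cite{Gu} showed that the deformation complex of a generalized complex structure is elliptic, and used a Kuranishi gauge to study deformations on compact manifolds. That gauge is built from the structure itself, so its coefficients are not known to be analytic.

\subsection{Aims and outline}

We prove the following three statements, with no assumption on compactness or on the type.
\begin{enumerate}
\item Every finite family of anti-commuting generalized complex structures, and in particular every single structure, is isomorphic to an analytic one.
\item Every smooth isomorphism between analytic generalized complex manifolds can be approximated by analytic isomorphisms.
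\item Every smooth isomorphism between analytic families with at least two members is analytic.
\end{enumerate}
The method is to use a gauge condition with analytic coefficients whose right hand side is not prescribed: we only ask that it be analytic. This freedom absorbs the cokernel of the gauge operator, and it allows us to work on a non-compact manifold one compact set at a time. Bailey's theorem is not used in the proofs of (1)--(3).

Section 1 describes isomorphisms close to the identity by differential operators and computes the symbols that we need. Section 2 shows that a nonlinear elliptic operator with merely smooth coefficients takes an analytic value on arbitrarily small sections (Theorem \ref{approx}). Section 3 contains the proof of (1) (Theorem \ref{existence}), and examples showing that it fails for Nijenhuis tensors of square $0$ or $\id$ and for commuting pairs. In section 4 we prove (3) (Theorem \ref{rigid}) and (2) (Theorem \ref{unique}). We deduce that Bailey's charts can be chosen with analytic transitions, and that every generalized complex manifold has a well-defined complexification.

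\section{Anti-commuting tensors on exact Courant algebroids}

Manifolds are Hausdorff, second countable and without boundary. Objects are smooth unless otherwise stated, and \emph{analytic} means real analytic. Spaces of maps and sections carry the strong Whitney $C^\infty$ topology, to which the words \emph{small} and \emph{close} refer. We use its standard properties \cite{Hir,Mi}. Diffeomorphisms form an open set, differential operators and composition with diffeomorphisms are continuous, and a small time-dependent vector field has a flow on $[0,1]$ which is close to the identity.

\subsection{Clifford families and their isomorphisms}

Let $H$ be a real closed $3$-form on $M$. The bundle $E=TM\oplus T^*M$ carries the pairing $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$ and the bracket
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Y\dd\xi+\iota_Y\iota_XH .$$
Both are extended bilinearly to $E_\Cc$. We identify $\bigwedge^2E$ with the bundle $\so(E)$ of skew-symmetric endomorphisms by
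$$(a\cw b)(v)=\la b,v\ra a-\la a,v\ra b .$$
For a function $f$ and sections $u,v$, we then have
\begin{equation}\label{leibniz}
[fu,v]=f[u,v]+(\dd f\cw u)(v),\qquad [u,fv]=f[u,v]+\la \dd f,u\ra v .
\end{equation}

A \emph{generalized complex structure} on $(M,H)$ is a section $J$ of $\so(E)$ with $J^2=-\id$ and with vanishing torsion
$$\mathcal TJ(v,w)=[Jv,Jw]-J([Jv,w]+[v,Jw])+J^2[v,w].$$
Equivalently, its $i$-eigenbundle $L=\{Jw+iw : w\in E\}$ is maximal isotropic and involutive, and satisfies $L\cap\bar L=0$.

\begin{defn}
A \emph{Clifford family} of rank $r\geq1$ on $(M,H)$ is a tuple $\JJ=(J_1,\dots,J_r)$ of pairwise anti-commuting generalized complex structures. The triple $(M,H,\JJ)$ is \emph{analytic} if $M$, $H$ and all the $J_a$ are analytic.
\end{defn}

A family of rank $1$ is a generalized complex structure. A generalized hypercomplex structure $(J_1,J_2,J_1J_2)$ is determined by the family $(J_1,J_2)$.

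For a real or complex $2$-form $B$, put $e^B(X+\xi)=X+\xi+\iota_XB$. A pair $F=(\varphi,B)$, where $\varphi:M\to M'$ is a diffeomorphism and $B$ is a $2$-form on $M$, pulls back sections, subbundles, endomorphisms and $3$-forms by
$$F^*v=e^B\varphi^*v,\quad F^*L=e^B\varphi^*L,\quad F^*J=e^B(\varphi^*J)e^{-B},\quad F^*H=\varphi^*H-\dd B.$$
It carries the bracket defined by $H$ to the bracket defined by $F^*H$, and
\begin{equation}\label{compose}
(\psi,C)^*(\varphi,B)^*=(\varphi\circ\psi,\ C+\psi^*B)^* .
\end{equation}

\begin{defn}
An \emph{isomorphism} from $(M,H,\JJ)$ to $(M',H',\JJ')$ is a pair $F=(\varphi,B)$, with $B$ real, such that $F^*H'=H$ and $F^*\JJ'=\JJ$.
\end{defn}

\subsection{Deformation by flows and sprays}

Let $u_t=X_t+\xi_t$ be a time-dependent section of $E_\Cc$ with $X_t$ real. Its \emph{flow} is the pair $F_t=(\varphi_t,B_t)$, where $\varphi_t$ is the flow of $X_t$ and
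$$B_t=\int_0^t\varphi_s^*(\iota_{X_s}H-\dd\xi_s)\,\dd s .$$
Wherever $\varphi_t$ is defined, differentiation in $t$ gives
\begin{equation}\label{flow}
F_t^*H=H,\qquad \partial_t(F_t^*v_t)=F_t^*(\partial_tv_t+[u_t,v_t]).
\end{equation}

\begin{lem}\label{flowlemma}
Let $L_t$ be a smooth family of subbundles of $E_\Cc$, locally spanned by sections $v_t$ such that $\partial_tv_t+[u_t,v_t]\in\Gamma(L_t)$. Then $F_t^*L_t=L_0$. In particular, the flow of a section of an involutive subbundle preserves that subbundle.
\end{lem}

\begin{proof}
By (\ref{flow}), the fibre of $F_t^*L_t$ at a given point is spanned by vectors whose derivatives in $t$ belong to that fibre. Hence it is constant.
\end{proof}

The next lemma is Moser's argument in this setting; compare \cite{BG1}.

\begin{lem}\label{moser}
Let $(M,H,J)$ be an analytic generalized complex manifold. For every small real analytic $1$-form $\eta$, there is an analytic pair $G=(\psi,C)$, with $C$ real, such that $G^*H=H$ and $G^*(e^{i\dd\eta}L)=L$. It tends to $(\id,0)$ as $\eta$ tends to $0$.
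\end{lem}

\begin{proof}
The bundles $L_t=e^{it\dd\eta}L$ are involutive. For $\eta$ small and $t\in[0,1]$ they satisfy $L_t\cap\bar L_t=0$, so they define generalized complex structures $J_t$, which are analytic in $t$ and on $M$. For $v\in\Gamma(L)$, the section $v_t=e^{it\dd\eta}v$ satisfies $\partial_tv_t=-[i\eta,v_t]$. With $u_t=-J_t\eta$, we get
$$\partial_tv_t+[u_t,v_t]=-[J_t\eta+i\eta,v_t]\in\Gamma(L_t).$$
The section $u_t$ is real, analytic and small. By Lemma \ref{flowlemma}, we can take for $G$ its flow at time $1$.
\end{proof}

The flow of a section does not depend on that section through a differential operator. We replace it by one that does, using the spray construction of Crainic and M\u{a}rcu\c{t} \cite{CM}, in the form given for Dirac structures in \cite{FM}.

\begin{prop}\label{spray}
Let $p:\Sigma\to M$ be a real vector bundle, and let $j:\Sigma\to TM\oplus T^*_\Cc M$ be an $\R$-linear bundle map. To each small section $a$ of $\Sigma$ one can attach a diffeomorphism $\varphi_a$ of $M$ and a complex $2$-form $B_a$, so that $F_a=(\varphi_a,B_a)$ has the following properties.
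\begin{itemize}
\item[a)] $\varphi_a(x)$ is a smooth function of $a(x)$, and $B_a(x)$ is a smooth function of the $1$-jet of $a$ at $x$.
\item[b)] $F_0=(\id,0)$ and $F_a^*H=H$. If $j(a)=X+\xi$, the derivative of $F_{\varepsilon a}$ at $\varepsilon=0$ is $(X,\iota_XH-\dd\xi)$.
\item[c)] $\operatorname{Im}B_a=\dd\eta_a$, where $a\mapsto\eta_a$ is a differential operator with $\eta_0=0$. If $j$ takes values in $E$, then $B_a$ is real.
\item[d)] If $j$ takes values in the eigenbundle $L$ of a generalized complex structure, then $F_a^*L=L$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a linear connection on $\Sigma$. At a point $\sigma\in\Sigma$ with $j(\sigma)=X+\xi$, let $\mathcal V_\sigma$ be the horizontal lift of $X$ and let $\theta_\sigma=p^*\xi$. Let $(\psi_t,\beta_t)$ be the flow of $\mathcal V+\theta$ on $(\Sigma,p^*H)$. Since $\mathcal V$ vanishes on the zero section, this flow is defined for $t\in[0,1]$ on a neighbourhood of it. Put $q=p\circ\psi_1$ and
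$$\varphi_a=q\circ a,\qquad B_a=a^*\beta_1 .$$
Property a) is clear.

By (\ref{flow}), $q^*H-\dd\beta_1=p^*H$. Pulling back by $a$ gives $F_a^*H=H$. In a local trivialization, the map $c=\psi_t\circ(\varepsilon a)$ is $x\mapsto(x+\varepsilon tX(x),\varepsilon a(x))+O(\varepsilon^2)$. Thus
$$c^*\theta=\varepsilon\xi+O(\varepsilon^2),\qquad c^*(\iota_{\mathcal V}p^*H)=\varepsilon\,\iota_XH+O(\varepsilon^2),$$
which proves b). For c), take $\eta_a=-a^*\int_0^1\psi_t^*\operatorname{Im}\theta\,\dd t$.

For d), write $f^!L=\{Z+f^*\xi: f_*Z+\xi\in L\}$ for the pointwise pull-back by a smooth map $f$. This operation is compatible with composition, and $f^!e^B=e^{f^*B}f^!$. As $p$ is a submersion, $p^!L$ is an involutive subbundle for $p^*H$, and $\mathcal V+\theta$ is a section of it. Lemma \ref{flowlemma} gives $e^{\beta_1}q^!L=p^!L$. Applying $a^!$, we obtain $F_a^*L=L$.
\end{proof}

\subsection{Symbols}

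We take principal symbols without powers of $i$. The symbol of a nonlinear operator at a section is the symbol of its linearization there. For a first order operator, the symbol at $\zeta\in T_x^*M$ is found by multiplying the variation by a function $f$ with $f(x)=0$ and $\dd_xf=\zeta$.

Fix a real covector $\zeta\neq0$ at $x$. For $J\in\so(E_x)$, put
$$g^J_\zeta(u)=(\zeta\cw u)J-J(\zeta\cw u)=-(J\zeta\cw u+\zeta\cw Ju),\qquad u\in E_x .$$
By (\ref{leibniz}), this is the symbol of the operator which sends $u$ to the endomorphism $v\mapsto[u,Jv]-J[u,v]$. Our first lemma expresses the ellipticity found in \cite{Gu}.

\begin{lem}\label{one}
Let $J$ be a generalized complex structure.
\begin{itemize}
\item[a)] The kernel of $g^J_\zeta$ is $\R\zeta+\R J\zeta$, which equals $E_x\cap(L_x+\Cc\zeta)$.
\item[b)] If $K\in\so(E_x)$ anti-commutes with $J$ and is annihilated by the symbol of the torsion, then $K$ is in the image of $g_\zeta^J$.
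\item[c)] For $u\in(E_\Cc)_x$, the map $\zeta\cw u$ preserves $L_x$ if and only if $u\in L_x+\Cc\zeta$.
\end{itemize}
\end{lem}

\begin{proof}
Write $u=u'+u''$ with $u'\in L$ and $u''\in\bar L$. Since $\zeta$ is real, $\zeta'$ and $\zeta''$ are nonzero. We have
$$g_\zeta^J(u)=-2i\,\zeta'\cw u'+2i\,\zeta''\cw u''.$$
For real $u$, this vanishes exactly when $u''\in\Cc\zeta''$, which gives a). The part of $\zeta\cw u$ which maps $L$ to $\bar L$ is $\zeta''\cw u''$, which gives c).

In b), anti-commutation means that $K=K'+\overline{K'}$ with $K'\in\bigwedge^2L$. By (\ref{leibniz}), the symbol of $J\mapsto\mathcal TJ(v,w)$ sends $K$ to
\begin{multline*}
\la Kv,Jw\ra\zeta-\la\zeta,Jw\ra Kv+\la\zeta,Jv\ra Kw\\
-\la Kv,w\ra J\zeta+\la\zeta,w\ra JKv-\la\zeta,v\ra JKw .
\end{multline*}
Take $v,w\in\bar L$ and pair this expression with $z\in\bar L$. The result is
$$-2i\big(\la\zeta,z\ra\la Kv,w\ra+\la\zeta,v\ra\la Kw,z\ra+\la\zeta,w\ra\la Kz,v\ra\big).$$
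The pairing identifies $L$ with the dual of $\bar L$, so its vanishing means that $\zeta'\wedge K'=0$ in $\bigwedge^3L$. Therefore $K'=-2i\,\zeta'\cw u'$ for some $u'\in L$, and $K=g^J_\zeta(u'+\overline{u'})$.
\end{proof}

For a tuple $\JJ\in\so(E_x)^r$, let $g_\zeta^\JJ=(g_\zeta^{J_1},\dots,g_\zeta^{J_r})$. We define a vector space $T$ and a linear map $d^\JJ_\zeta:T\to E_x$ by
\begin{align*}
T&=\R^2,& d_\zeta^\JJ(k_1,k_2)&=k_1\zeta+k_2J_1\zeta,&&\text{if } r=1,\\
T&=\R,& d_\zeta^\JJ(k)&=k\zeta,&&\text{if } r\geq2 .
\end{align*}

\begin{prop}\label{exact}
Let $\JJ$ be a Clifford family.
\begin{itemize}
\item[a)] The map $d^\JJ_\zeta$ is an isomorphism from $T$ onto the kernel of $g^\JJ_\zeta$.
\item[b)] Suppose that $\KK=(K_1,\dots,K_r)\in\so(E_x)^r$ satisfies the linearization of the relations $J_aJ_b+J_bJ_a=-2\delta_{ab}\,\id$, and that each $K_a$ is annihilated by the symbol of the torsion at $J_a$. Then $\KK$ is in the image of $g_\zeta^\JJ$.
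\end{itemize}
\end{prop}

\begin{proof}
A nonzero real combination of the $J_a$ has a negative scalar as its square, so it has no real eigenvector. Hence $\zeta,J_1\zeta,\dots,J_r\zeta$ are linearly independent, and a) follows from Lemma \ref{one} a).

For b), we first prove a claim. \emph{If $I$ and $J$ are distinct members of the family and $K=g^J_\zeta(w)$ anti-commutes with $I$, then $K$ is a real multiple of $g_\zeta^J(I\zeta)$.}

We may suppose $K\neq0$. Then $\zeta,J\zeta,w,Jw$ are independent and span the image of $K$. This image is stable under $I$, so it is also spanned by $\zeta,J\zeta,I\zeta,IJ\zeta$. Therefore $K$ is a real combination of
$$g^J_\zeta(I\zeta)=I\zeta\cw J\zeta+\zeta\cw IJ\zeta\quad\text{and}\quad g_\zeta^J(IJ\zeta)=-J\zeta\cw IJ\zeta-\zeta\cw I\zeta .$$
Conjugation by $I$ sends $a\cw b$ to $Ia\cw Ib$. It changes the sign of the first element and fixes the second, which is not zero. This proves the claim.

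By Lemma \ref{one} b), each $K_a$ is in the image of $g_\zeta^{J_a}$. This property and the linearized relations are preserved when we subtract from $\KK$ an element of the image of $g_\zeta^\JJ$. So we may assume that $K_1=0$, which ends the proof if $r=1$. If $r\geq2$, then $K_2$ anti-commutes with $J_1$. By the claim, subtracting a multiple of $g^\JJ_\zeta(J_1\zeta)$ gives $K_1=K_2=0$. For $a\geq3$, the claim now shows that $K_a$ is a multiple both of $g_\zeta^{J_a}(J_1\zeta)$ and of $g_\zeta^{J_a}(J_2\zeta)$. These two elements are independent, because $\zeta,J_a\zeta,J_1\zeta,J_2\zeta$ are. Hence $K_a=0$.
\end{proof}

\section{Elliptic operators with analytic values}

This section does not involve Courant algebroids. We recall some classical theorems and then prove an approximation theorem for nonlinear elliptic operators.

\subsection{Analytic manifolds and elliptic regularity}

We use the following facts.
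\begin{itemize}
\item Every smooth manifold has a compatible analytic structure \cite{W2}. Every analytic manifold is a closed analytic submanifold of some $\R^N$ \cite{Gr}, and its analytic functions are dense among its smooth functions \cite{W1,Hir}.
\item Every de Rham class of an analytic manifold contains an analytic form. This follows from Cartan's Theorem B \cite{Ca} and the analytic Poincar\'e lemma.
\item Consider a smooth nonlinear system of order $m$, and a solution of class $C^{m+1}$ at which the system is \emph{elliptic}, that is, has invertible symbol for all real $\zeta\neq0$. Then the solution is smooth \cite{DN}. If the system is analytic, the solution is analytic \cite{Mo}.
\end{itemize}
Embedding the total space of an analytic vector bundle $V$, and differentiating along the fibres at the zero section, we realize $V$ as an analytic subbundle of some $M\times\R^l$. Hence $V$ has an analytic metric and an analytic connection, and its analytic sections are dense. In particular, every analytic first order symbol is the symbol of a linear operator with analytic coefficients.

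\begin{lem}\label{over}
Consider a smooth solution of a finite system of analytic differential equations, of possibly different orders. Suppose that, at this solution and for every real $\zeta\neq0$, the symbols of the equations have zero common kernel. Then the solution is analytic.
\end{lem}

\begin{proof}
We work in analytic coordinates near a point $x$. Replacing each equation by all its partial derivatives of a suitable order, we obtain a system of a single order $m$ with injective symbol. Let $S(\zeta)$ be this symbol at $x$, and apply to the system the constant coefficient operator $S^t(\partial)$. The result is an analytic system of order $2m$ whose symbol at $x$ is the invertible matrix $S^t(\zeta)S(\zeta)$. It is therefore elliptic near $x$.
\end{proof}

\subsection{The approximation theorem}

Let $M$ be an analytic manifold, $U$ a smooth vector bundle and $V$ an analytic vector bundle over $M$. Let $\Psi$ be a smooth, possibly nonlinear, differential operator of order $m$ from $U$ to $V$, defined on an open neighbourhood of the zero section in the bundle of $m$-jets. We assume that $\Psi$ is elliptic at the zero section. After shrinking its domain, it is elliptic at every section on which it is defined.

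Embed $M$ as a closed analytic submanifold of $\R^N$ which avoids the origin. Embed $V$ analytically in $M\times\R^l$, and let $\Pi$ be the orthogonal projection onto $V$. A map $g:\R^N\to\R^l$ then defines a section $\Pi g$ of $V$.

\begin{lem}\label{step}
Let $u$ be a smooth section in the domain of $\Psi$, let $k\geq m$, and let $\Omega$ be a relatively compact open neighbourhood of a compact set $A\subset M$. Let $f_\lambda$ be smooth sections of $V$ which converge to $\Psi(u)$ on $\Omega$, uniformly with all derivatives, as $\lambda\to\infty$. For large $\lambda$, there are smooth sections $w_\lambda$ of $U$, supported in $\Omega$, and polynomial maps $g_\lambda:\R^N\to\R^l$ of bounded degree, such that
$$\Psi(u+w_\lambda)=f_\lambda-\Pi g_\lambda\quad\text{near } A .$$
Moreover, $w_\lambda\to0$ in the $C^k$ norm and the coefficients of $g_\lambda$ tend to $0$.
\end{lem}

\begin{proof}
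Let $\Psi'$ be the linearization at $u$. It has a properly supported parametrix $Q$ of order $-m$, so that $\Psi'Q=\id-R$ with $R$ smoothing \cite[Section 18.1]{Ho}. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open neighbourhood $\Omega'$ of $A$. Fix an integer $s>k+1+\frac12\dim M$, and let $\mathcal H$ be the Hilbert space of sections of $V$ of Sobolev class $H^s$ supported in $\bar\Omega$.

Let $\chi_1$ be a compactly supported function equal to $1$ on $\Omega$. The operator $\chi_1R$ is compact from $\mathcal H$ to $H^s$, so it is a norm limit of operators of finite rank. By the Weierstrass theorem, for any section $b$ of class $H^s$, the section $\chi b$ is a limit in $H^s$ of sections $\chi\Pi g$ with $g$ polynomial. Hence there is a bounded operator $R_0$, from $\mathcal H$ to a finite-dimensional space of polynomial maps, such that $\chi(R-\Pi R_0)$ has norm less than $1$ on $\mathcal H$.

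Since $s>\frac12\dim M$, the formula
$$\Phi(v)=v+\chi\big(\Psi(u+Qv)-\Psi(u)-v+\Pi R_0v\big)$$
defines a smooth map from a neighbourhood of $0$ in $\mathcal H$ to $\mathcal H$. We have $\Phi(0)=0$, and the derivative at $0$ is the invertible operator $\id-\chi(R-\Pi R_0)$. By the inverse function theorem, for large $\lambda$ there are $v_\lambda\to0$ in $\mathcal H$ with $\Phi(v_\lambda)=\chi(f_\lambda-\Psi(u))$. On $\Omega'$, this equation reads
$$\Psi(u+Qv_\lambda)=f_\lambda-\Pi R_0v_\lambda .$$
The section $Qv_\lambda$ is of class $C^{m+1}$, so it is smooth on $\Omega'$ by elliptic regularity. Fix $\chi_2\in C_c^\infty(\Omega')$ equal to $1$ near $A$, and put $w_\lambda=\chi_2Qv_\lambda$ and $g_\lambda=R_0v_\lambda$.
\end{proof}

We now combine this lemma with the Gaussian smoothing used by Whitney in \cite{W1}. The section $u$ that we obtain is not claimed to be analytic.

\begin{thm}\label{approx}
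Every neighbourhood of $0$ in $\Gamma(U)$ contains a smooth section $u$ such that $\Psi(u)$ is analytic.
\end{thm}

\begin{proof}
The given neighbourhood contains a set $\mathcal N=\{u:|j^ku|\leq\delta\}$, where $k\geq m$ and $\delta$ is a positive continuous function. We may assume that $\mathcal N$ lies in the domain of $\Psi$. For $n\geq0$, put
$$A_n=\{x\in M:|x|\leq n\},\qquad Z_n=\{x+iy\in\Cc^N: |x|\leq n-1,\ |y|\leq\tfrac12\}.$$
We construct smooth sections $u_n$, and entire maps $g_n:\Cc^N\to\Cc^l$ which are real on $\R^N$, such that
\begin{itemize}
\item[i)] $\Psi(u_n)=\Pi g_n$ near $A_n$;
\item[ii)] $u_{n+1}-u_n$ belongs to $2^{-n-1}\mathcal N$ and has $C^n$ norm at most $2^{-n}$;
\item[iii)] $|g_{n+1}-g_n|\leq2^{-n}$ on $Z_n$.
\end{itemize}
The norms are taken with respect to fixed metrics and connections. Since $\mathcal N$ is convex, ii) keeps each $u_n$ in $\mathcal N$. As $A_0$ is empty, we start with $u_0=0$ and $g_0=0$.

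Suppose that $u_n$ and $g_n$ are given, and let $\Omega$ be a relatively compact open neighbourhood of $A_{n+1}$. The support of $\Psi(u_n)-\Pi g_n$ is closed in $\R^N$ and does not meet the closed ball of radius $n$. So this section agrees on $\Omega$ with a map $e\in C_c^\infty(\R^N,\R^l)$ which vanishes on that ball. Consider the entire maps
$$e_\lambda(z)=(\lambda/\pi)^{N/2}\int_{\R^N}\exp\Big(-\lambda\sum_i(z_i-x'_i)^2\Big)\,e(x')\,\dd x'.$$
As $\lambda\to\infty$, they converge to $e$ on $\R^N$, uniformly with all derivatives. They also converge uniformly to $0$ on $Z_n$, because $\operatorname{Re}\sum_i(z_i-x_i')^2\geq\frac34$ for $z\in Z_n$ and $|x'|\geq n$.

Apply Lemma \ref{step} to $u_n$, $A_{n+1}$ and $f_\lambda=\Pi(g_n+e_\lambda)$, with $k+n$ in place of $k$. For $\lambda$ large enough,
$$u_{n+1}=u_n+w_\lambda,\qquad g_{n+1}=g_n+e_\lambda-g_\lambda$$
have the required properties.

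By ii), the $u_n$ converge with all derivatives to a smooth section $u\in\mathcal N$. By iii), the $g_n$ converge locally uniformly on $\{|y|<\frac12\}$ to a holomorphic map $g$. By i), $\Psi(u)=\Pi g$, which is analytic.
\end{proof}

\section{Existence of analytic models}

We apply Theorem \ref{approx} to a gauge condition for Clifford families. We then show that the algebraic assumptions on the tensors cannot be dropped.

\subsection{An analytic gauge}

\begin{thm}\label{existence}
Let $M$ be an analytic manifold, $H$ a smooth closed $3$-form and $\JJ$ a smooth Clifford family on $(M,H)$. There is a pair $F=(\varphi,B)$, made of a smooth diffeomorphism of $M$ and a smooth real $2$-form, such that $F^*H$ and $F^*\JJ$ are analytic. If $H$ is analytic, then $F$ can be chosen arbitrarily close to $(\id,0)$ and such that $F^*H=H$.

In particular, every generalized complex manifold is isomorphic to an analytic one.
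\end{thm}

\begin{proof}
The class of $H$ contains an analytic form $H-\dd B_0$. After pulling back by $(\id,B_0)$, we may assume that $H$ is analytic.

Fix analytic Euclidean metrics on $E$ and $\so(E)^r$, and denote transposes by a superscript $t$. For $\JJ^0,\JJ^1\in\so(E_x)^r$, consider the condition
\begin{equation}\label{open}
(g_\zeta^{\JJ^0})^t\,g_\zeta^{\JJ^1}+d_\zeta^{\JJ^0}(d_\zeta^{\JJ^0})^t\quad\text{is invertible for all }\zeta\in T_x^*M\setminus\{0\}.
\end{equation}
By homogeneity in $\zeta$, it is an open condition on $(x,\JJ^0,\JJ^1)$. It holds for $\JJ^0=\JJ^1=\JJ(x)$, since the operator is then positive definite by Proposition \ref{exact} a). We can therefore choose an analytic section $\JJ^0$ of $\so(E)^r$, close to $\JJ$, such that $(\JJ^0,\JJ)$ satisfies (\ref{open}) at every point. We do not require $\JJ^0$ to be a Clifford family.

Choose first order linear operators with analytic coefficients
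$$P:\Gamma(\so(E)^r)\to\Gamma(E),\quad D:C^\infty(M,T)\to\Gamma(E),\quad D^t:\Gamma(E)\to C^\infty(M,T),$$
with symbols $(g^{\JJ^0}_\zeta)^t$, $d_\zeta^{\JJ^0}$ and $(d_\zeta^{\JJ^0})^t$ respectively. Proposition \ref{spray}, with $\Sigma=E$ and $j$ the inclusion, attaches to every small $u\in\Gamma(E)$ a real pair $F_u$ with $F_u^*H=H$. By parts a) and b) of that proposition, $u\mapsto F_u^*\JJ$ is a first order operator, and the linearization of $F_u^*J_a$ at $0$ is $v\mapsto[u,J_av]-J_a[u,v]$. Its symbol is thus $g_\zeta^\JJ$. By (\ref{open}), the second order operator
$$\Psi(u)=P(F_u^*\JJ)+DD^tu$$
is elliptic at $0$. Theorem \ref{approx} gives an arbitrarily small $u$ such that $f=\Psi(u)$ is analytic. Put $\JJ^1=F_u^*\JJ$ and $h=D^tu$. We take $u$ so small that $(\JJ^0,\JJ^1)$ satisfies (\ref{open}) at every point.

The tuple $\JJ^1$ is a Clifford family on $(M,H)$. Hence, in a local analytic frame $(e_i)$ of $E$, the pair $(\JJ^1,h)$ solves the analytic system
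\begin{equation}\label{system}
J^1_aJ^1_b+J^1_bJ^1_a=-2\delta_{ab}\,\id,\qquad\mathcal TJ^1_a(e_i,e_j)=0,\qquad P\JJ^1+Dh=f .
\end{equation}
Let $(\KK,k)$ be in the common kernel of its symbols at $\zeta\neq0$. By Proposition \ref{exact} b), $\KK$ is in the image of $g_\zeta^{\JJ^1}$. By the last equation, $(\KK,k)$ is in the kernel of
$$\operatorname{im}g_\zeta^{\JJ^1}\oplus T\longrightarrow E_x,\qquad(\KK,k)\longmapsto(g_\zeta^{\JJ^0})^t\KK+d_\zeta^{\JJ^0}k .$$
This map is surjective by (\ref{open}). Its source and target have the same dimension by Proposition \ref{exact} a). So $(\KK,k)=0$, and Lemma \ref{over} shows that $\JJ^1$ is analytic.
\end{proof}

\subsection{Nijenhuis tensors without analytic models}

The component $T^*M\to TM$ of an endomorphism of $E$ is not changed by $B$-fields. This gives simple obstructions.

\begin{ex}
On $M=\R^2$, let $\pi$ be a bivector which vanishes on an open set, but not identically. It is Poisson, so
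$$\begin{pmatrix}0&\pi^\sharp\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\id&\pi^\sharp\\0&-\id\end{pmatrix}$$
are skew-symmetric tensors with vanishing torsion, of squares $0$ and $\id$. Since $\pi$ is not analytic in any analytic structure, neither tensor has an analytic model. \hfill$\diamondsuit$
\end{ex}

\begin{ex}
On $M=\Cc$, take a K\"ahler metric which is flat on an open set, but not everywhere. Its complex structure and its symplectic form define commuting generalized complex structures $J_1$ and $J_2$. The component $T^*M\to TM$ of $J_1J_2$ is, up to sign, the inverse of the metric. Hence $J_1$ and $J_2$ cannot be made analytic simultaneously. \hfill$\diamondsuit$
\end{ex}

\section{Uniqueness of analytic models}

In this section, $(M,H,\JJ)$ and $(M',H',\JJ')$ are analytic Clifford families of rank $r$, with eigenbundles $L_a$ and $L'_a$. We first write the equations satisfied by an isomorphism. They imply analyticity when $r\geq2$. When $r=1$, a second gauge condition is needed.

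\subsection{The equations of an isomorphism}

Let $\varphi:M\to M'$ be a diffeomorphism and $B$ a real or complex $2$-form such that
\begin{equation}\label{iso}
\varphi^*H'-\dd B=H,\qquad e^B\varphi^*L'_a=L_a\quad(1\leq a\leq r).
\end{equation}
Near a point of $M$ and near its image, choose analytic coordinates and real analytic $2$-forms $C$ and $C'$ with $\dd C=H$ and $\dd C'=H'$. The first equation allows us to write, locally,
\begin{equation}\label{potential}
B=\varphi^*C'-C+\dd\kappa,\qquad\sum_i\partial_i\kappa_i=0 .
\end{equation}
Here $\kappa$ is a smooth $1$-form, real if $B$ is real. The second condition is obtained by adding to $\kappa$ the differential of a solution of a Poisson equation. We regard $(\varphi,\kappa)$ as the unknown. The second equation in (\ref{iso}) says that $\la \ell,e^B\varphi^*\ell'\ra=0$, for $\ell$ and $\ell'$ in analytic frames of $L_a$ and $L_a'$. Together with $\sum_i\partial_i\kappa_i=0$, it forms an analytic system of first order, which we call $(\mathcal S)$.

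We write a variation of $(\varphi,\kappa)$ at $x$ as $(\dd\varphi(Y),\mu)$, with $Y\in T_xM$, and we put $\nu=\iota_Y(B-\varphi^*C')-\mu$.

\begin{lem}\label{isosymbol}
Let $\zeta\in T_x^*M$ be nonzero.
\begin{itemize}
\item[a)] The symbol of $(\varphi,\kappa)\mapsto(\dd\varphi,B)$ sends the above variation to
$$\big(\zeta\otimes\dd\varphi(Y),\ \zeta\wedge(\iota_YB-\nu)\big).$$
\item[b)] If the variation is in the kernel of the symbol of $(\mathcal S)$, then $Y+\nu\in L_a+\Cc\zeta$ for all $a$. If moreover $Y+\nu\in\Cc\zeta$, then the variation is zero.
\end{itemize}
\end{lem}

\begin{proof}
Extend $Y$ and $\mu$ locally, and take $f$ with $f(x)=0$ and $\dd_xf=\zeta$. Let $\psi_\varepsilon$ be the flow of $fY$, and let $B_\varepsilon$ be the form which (\ref{potential}) attaches to $(\varphi\circ\psi_\varepsilon,\kappa+\varepsilon f\mu)$. At $x$, its derivative at $\varepsilon=0$ is $\zeta\wedge(\iota_Y\varphi^*C'+\mu)$. This gives a). Next,
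$$e^{B_\varepsilon}(\varphi\circ\psi_\varepsilon)^*L_a'=e^{B_\varepsilon-\psi_\varepsilon^*B}\psi_\varepsilon^*L_a,$$
and the derivative of $B_\varepsilon-\psi_\varepsilon^*B$ at $x$ is $-\zeta\wedge\nu$. To first order, the fibre of $L_a$ at $x$ is therefore moved by $[f(Y+\nu),\cdot\,]$, which equals $\zeta\cw(Y+\nu)$ by (\ref{leibniz}). The first assertion of b) follows from Lemma \ref{one} c). If $Y+\nu\in\Cc\zeta$, then $Y=0$ and $\mu\in\Cc\zeta$. The equation $\sum_i\zeta_i\mu_i=0$ then gives $\mu=0$.
\end{proof}

\begin{thm}\label{rigid}
Every smooth isomorphism between analytic Clifford families of rank $r\geq2$ is analytic.
\end{thm}

\begin{proof}
Here $B$ and $\kappa$ are real. Consider a real variation in the kernel of the symbol of $(\mathcal S)$. By Lemma \ref{isosymbol} b) and Lemma \ref{one} a), $Y+\nu$ is in the kernel of $g_\zeta^\JJ$, which is $\R\zeta$ by Proposition \ref{exact} a). So the variation is zero. By Lemma \ref{over}, $\varphi$ and $\kappa$ are analytic, and so is $B$.
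\end{proof}

\begin{cor}
Let $\JJ$ be a Clifford family of rank at least $2$ on $(M,H)$, for instance a generalized hypercomplex structure. There is exactly one compatible analytic structure on $M$ in which $H$ and $\JJ$ become analytic after a $B$-field.
\end{cor}

\begin{proof}
For existence, transport any compatible analytic structure by the diffeomorphism of Theorem \ref{existence}. For uniqueness, apply Theorem \ref{rigid} to an isomorphism of the form $(\id,B)$.
\end{proof}

\subsection{Approximation of isomorphisms}

For $r=1$, Hamiltonian flows provide many isomorphisms which are not analytic. We fix a gauge using a larger class of symmetries, in which the $B$-field is allowed to be complex. They correspond to bisections of the local symplectic groupoid; see \cite{Cr,BG2}. The imaginary part of the $B$-field is removed at the end.

\begin{thm}\label{unique}
Let $(\varphi,B)$ be a smooth isomorphism between analytic generalized complex manifolds $(M,H,J)$ and $(M',H',J')$. Every neighbourhood of $(\varphi,B)$ contains an analytic isomorphism. In particular, the analytic model of a generalized complex manifold is unique up to analytic isomorphism.
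\end{thm}

\begin{proof}
We proceed in three steps.

\medskip
i) \emph{The gauge.} Apply Proposition \ref{spray} to $\Sigma=T^*M$ and
$$j(\alpha)=J\alpha+i\alpha=X_\alpha+\xi_\alpha\in L .$$
The vector $X_\alpha$ is real. Conversely, every element of $L$ with real vector part is of this form, with $\alpha$ its imaginary part. For a small real $1$-form $\alpha$, put
$$\tilde\varphi=\varphi\circ\varphi_\alpha,\qquad\tilde B=B_\alpha+\varphi_\alpha^*B .$$
By (\ref{compose}) and Proposition \ref{spray}, the pair $(\tilde\varphi,\tilde B)$ satisfies (\ref{iso}), and $\operatorname{Im}\tilde B=\dd\eta_\alpha$.

Embed $M'$ analytically in some $\R^N$. Then $(\dd\tilde\varphi,\tilde B)$ is a section of the analytic real vector bundle $W=(T^*M\otimes\R^N)\oplus\bigwedge^2T^*_\Cc M$. For $y=(A,\beta)\in W_x$, define
$$k^y_\zeta:T_x^*M\to W_x,\qquad k_\zeta^y(\gamma)=\big(\zeta\otimes A(X_\gamma),\ \zeta\wedge(\iota_{X_\gamma}\beta-\xi_\gamma)\big).$$
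By Proposition \ref{spray} a) and b), $\alpha\mapsto(\dd\tilde\varphi,\tilde B)$ is a first order operator whose symbol at $0$ is $k_\zeta^{y_0}$, where $y_0=(\dd\varphi,B)$. This symbol is injective for $\zeta\neq0$. Indeed, $k_\zeta^{y_0}(\gamma)=0$ implies $X_\gamma=0$ and $\xi_\gamma\in\Cc\zeta$. Then $j(\gamma)\in L\cap\Cc\zeta=0$, so $\gamma=0$.

Let $P:\Gamma(W)\to\Omega^1(M)$ be a first order linear operator with analytic coefficients, whose symbol $p_\zeta$ is so close to $(k_\zeta^{y_0})^t$ that $p_\zeta k_\zeta^{y_0}$ is invertible for all $\zeta\neq0$. Then $\alpha\mapsto P(\dd\tilde\varphi,\tilde B)$ is elliptic at $0$. By Theorem \ref{approx}, there is an arbitrarily small $\alpha$ such that
\begin{equation}\label{gauge2}
P(\dd\tilde\varphi,\tilde B)=f,\qquad f\text{ analytic}.
\end{equation}
We take $\alpha$ so small that $p_\zeta k_\zeta^y$ is still invertible for $y=(\dd\tilde\varphi,\tilde B)$ and all $\zeta\neq0$.

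\medskip
ii) \emph{Analyticity of $(\tilde\varphi,\tilde B)$.} Write $\tilde B$ locally as in (\ref{potential}). The pair $(\tilde\varphi,\kappa)$ solves $(\mathcal S)$ and the analytic second order equation (\ref{gauge2}). Consider a variation in the common kernel of their symbols at $\zeta\neq0$. By Lemma \ref{isosymbol} b), and since $Y$ is real, we have
$$Y+\nu=j(\gamma)+c\zeta$$
for some $\gamma\in T_x^*M$ and $c\in\Cc$. By Lemma \ref{isosymbol} a), the symbol of (\ref{gauge2}) sends the variation to $p_\zeta k_\zeta^y(\gamma)$. Hence $\gamma=0$, and the variation is zero by Lemma \ref{isosymbol} b). By Lemma \ref{over}, $\tilde\varphi$ and $\kappa$ are analytic. Therefore $\tilde B$ is analytic.

\medskip
iii) \emph{Removal of the imaginary part.} The form $\eta_\alpha$ is small, and $\dd\eta_\alpha=\operatorname{Im}\tilde B$ is analytic. Fix an analytic Riemannian metric on $M$. The operator $b\mapsto\dd^*(\eta_\alpha+\dd b)$ on functions is elliptic. By Theorem \ref{approx}, there is an arbitrarily small $b$ such that $\eta=\eta_\alpha+\dd b$ has analytic codifferential. Since $\dd\eta$ is also analytic, Lemma \ref{over} shows that $\eta$ is analytic.

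Equations (\ref{iso}) for $(\tilde\varphi,\tilde B)$ now read
$$(\tilde\varphi,\operatorname{Re}\tilde B)^*H'=H,\qquad(\tilde\varphi,\operatorname{Re}\tilde B)^*L'=e^{-i\dd\eta}L .$$
Let $(\psi,C)$ be the analytic pair which Lemma \ref{moser} attaches to $-\eta$. By (\ref{compose}),
$$(\tilde\varphi\circ\psi,\ C+\psi^*\operatorname{Re}\tilde B)$$
is an analytic isomorphism. It is as close as we wish to $(\varphi,B)$ when $\alpha$ and $b$ are small enough.
\end{proof}

\subsection{Analytic atlases and complexification}

We end with two consequences. Call \emph{local model} an open subset of the product of a symplectic vector space and a holomorphic Poisson manifold, with the product generalized complex structure and $H=0$. Bailey's theorem \cite{Ba} states that every point of a generalized complex manifold has a neighbourhood isomorphic to a local model.

\begin{cor}
Every generalized complex manifold has an atlas of isomorphisms onto local models such that all transition maps and all transition $B$-fields are analytic.
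\end{cor}

\begin{proof}
By Theorem \ref{existence}, we may assume that the generalized complex manifold is analytic. Cover it by open sets which are smoothly isomorphic to local models. The local models are analytic, and Theorem \ref{unique} does not require compactness. So each of these isomorphisms can be replaced by an analytic one.
\end{proof}

\begin{cor}
Every generalized complex manifold is, up to isomorphism, the real locus of a Stein manifold with an antiholomorphic involution $\tau$, carrying a closed holomorphic $3$-form and two transverse holomorphic Dirac structures, exchanged by $\tau$, which extend $H$, $L$ and $\bar L$. The germ of these data along the real locus is unique up to a biholomorphism and a holomorphic $B$-field compatible with $\tau$.
\end{cor}

\begin{proof}
Take an analytic model. The underlying analytic manifold has a complexification \cite{WB}, in which it has a basis of $\tau$-invariant Stein neighbourhoods \cite{Gr}. The tensors $H$ and $J$ extend holomorphically to one of them, and the identities $\dd H=0$, $J^2=-\id$ and $\mathcal TJ=0$ persist by analytic continuation. The two eigenbundles of the extension of $J$ are the required Dirac structures. By Theorem \ref{unique}, any two analytic models are related by an analytic isomorphism, and this isomorphism extends to the germs of the complexifications.
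\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and M. Boyarchenko, Local structure of generalized complex manifolds, \emph{J. Symplectic Geom.} 4 (2006), 43--62.

\bibitem{Ba} M. Bailey, Local classification of generalized complex structures, \emph{J. Differential Geom.} 95 (2013), 1--37.

\bibitem{BG1} M. Bailey and M. Gualtieri, Local analytic geometry of generalized complex structures, \emph{Bull. Lond. Math. Soc.} 49 (2017), 307--319.

\bibitem{BG2} M. Bailey and M. Gualtieri, Integration of generalized complex structures, \emph{J. Math. Phys.} 64 (2023).

\bibitem{Ca} H. Cartan, Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes, \emph{Bull. Soc. Math. France} 85 (1957), 77--99.

\bibitem{Cr} M. Crainic, Generalized complex structures and Lie brackets, \emph{Bull. Braz. Math. Soc.} 42 (2011), 559--578.

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, On the existence of symplectic realizations, \emph{J. Symplectic Geom.} 9 (2011), 435--444.

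\bibitem{DK} D. DeTurck and J. Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 249--260.

\bibitem{DN} A. Douglis and L. Nirenberg, Interior estimates for elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 503--538.

\bibitem{FM} P. Frejlich and I. M\u{a}rcu\c{t}, On dual pairs in Dirac geometry, \emph{Math. Z.} 289 (2018), 171--200.

\bibitem{Gr} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, \emph{Ann. of Math.} 68 (1958), 460--472.

\bibitem{Gu} M. Gualtieri, Generalized complex geometry, \emph{Ann. of Math.} 174 (2011), 75--123.

\bibitem{Hir} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Hi} N. Hitchin, Generalized Calabi--Yau manifolds, \emph{Q. J. Math.} 54 (2003), 281--308.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

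\bibitem{KL} F. Kutzschebauch and F. Loose, Real analytic structures on a symplectic manifold, \emph{Proc. Amer. Math. Soc.} 128 (2000), 3009--3016.

\bibitem{Mi} P. W. Michor, \emph{Manifolds of Differentiable Mappings}, Shiva, 1980.

\bibitem{Mo} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} 80 (1958), 198--218.

\bibitem{NN} A. Newlander and L. Nirenberg, Complex analytic coordinates in almost complex manifolds, \emph{Ann. of Math.} 65 (1957), 391--404.

\bibitem{St} M. Sti\'enon, Hypercomplex structures on Courant algebroids, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 545--550.

\bibitem{W1} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem{W2} H. Whitney, Differentiable manifolds, \emph{Ann. of Math.} 37 (1936), 645--680.

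\bibitem{WB} H. Whitney and F. Bruhat, Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels, \emph{Comment. Math. Helv.} 33 (1959), 132--160.

\end{thebibliography}

\end{document}
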